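# Stable knots of arbitrary Hopf charge in harmonically trapped Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knotted spin textures of a two-component condensate are constructed as solutions of the nonlinear Gross-Pitaevskii equations in a purely harmonic trap. We prove that every integer occurs as the Hopf charge of a stationary state when the particle numbers are large. This holds for an explicit range of miscible and immiscible couplings that contains those of $^{87}$Rb. The knots are energetically and dynamically stable under axisymmetric perturbations. In spherical and oblate traps, they are nonlinearly stable under all small perturbations if the self-repulsion of the outer component is sufficiently strong.

## I. Introduction

Knots appear as solitons in field theory [1], in magnets [2] and in ultracold gases [3]. In a two-component Bose-Einstein condensate whose total density has no zeros, the normalized spinor $\xi$ defines a pseudo-spin $\mathbf S=\xi^\dagger\boldsymbol\sigma\xi$. If $\mathbf S$ has a limit at infinity, it carries a Hopf charge $Q_H\in\pi_3(S^2)=\mathbb Z$. A texture with $Q_H\ne0$ is called a knot, or a three-dimensional skyrmion when it is described through $\xi$.

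Liu, Feng and Yang [4] found an exact knot with $Q_H=1$ for non-interacting condensates in a trap of aspect ratio 2. They gave numerical evidence that it survives immiscible interactions. Closely related states were proposed in Ref. [5] and computed, for small charges, in Refs. [6–9]. We know of no proof of existence or stability for an interacting knot in a harmonic trap, even for $Q_H=1$.

Here we give such proofs for every charge and without a pinning potential. The second component forms a vortex line. The first surrounds it and threads its core, as in Refs. [5,7] (see Ref. [10] for flow through such a core). The core closes a loop on which the first component can carry a persistent current. In terms of a Thomas-Fermi parameter $h$, winding the phase $Q$ times around this loop costs an energy $O(h^4)$, whereas unwinding it requires an energy of order at least $h^3$. Minimization at fixed winding therefore gives a local minimum, in analogy with the permanent currents of multiply connected superconductors [11].

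Section II constructs the solutions and Sec. III computes their Hopf charge. Stability is proved in Sec. IV. Section V summarizes the results and their limits.

## II. Stationary solutions for interacting condensates

We study the equations of Ref. [4],
$$i\hbar\partial_t\psi_i=\Big(-\frac{\hbar^2}{2m}\Delta+\frac{m\omega^2}{2}V+\sum_jU_{ij}|\psi_j|^2\Big)\psi_i,\qquad V=\rho^2+\lambda^2z^2,\tag{1}$$
in cylindrical coordinates $(\rho,\phi,z)$, with $\lambda>0$ and $U_{ij}=U_{ji}>0$. Put
$$\kappa=U_{12}/U_{22},\qquad \varepsilon=U_{22}/U_{11}.$$
Measure lengths in units of $(\hbar/m\omega h)^{1/2}$ and energies in units of $E_0=\hbar\omega/2h$. With $\psi_1=(E_0/U_{11})^{1/2}\psi$ and $\psi_2=(E_0/U_{22})^{1/2}\Phi$, Eq. (1) becomes
$$i\partial_t\psi=(-h^2\Delta+V+|\psi|^2+\kappa|\Phi|^2)\psi,\qquad i\partial_t\Phi=(-h^2\Delta+V+|\Phi|^2+\varepsilon\kappa|\psi|^2)\Phi .\tag{2}$$
Small $h$ is the Thomas-Fermi regime, $N_iU_{ii}\propto h^{-5/2}$.

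Stationary states with chemical potentials $(\mu,1)$ are the critical points of $\mathcal F=G_2(\Phi)+\varepsilon G_1(\psi;\Phi)$, where
$$G_2=\int h^2|\nabla\Phi|^2+(V-1)|\Phi|^2+\tfrac12|\Phi|^4,\qquad G_1=\int h^2|\nabla\psi|^2+(V-\mu+\kappa|\Phi|^2)|\psi|^2+\tfrac12|\psi|^4 .$$
The energy space $\Sigma$ consists of the pairs $\Psi=(\psi,\Phi)\in H^1$ with $r\Psi\in L^2$. It embeds compactly in $L^2\cap L^4$. Its axisymmetric subspace is
$$\Sigma_0=\{\partial_\phi\psi=0,\ \partial_\phi\Phi=i\Phi\}.$$
By symmetry, critical points in $\Sigma_0$ are critical in $\Sigma$. By standard elliptic theory they are smooth and rapidly decreasing, obey $|\psi|^2\le\mu$ and $|\Phi|\le1$, and have gradients $O(1/h)$ on bounded sets.

Let $e_\kappa$ be the bottom of the spectrum of $-\Delta+\kappa|y|^2/(1+|y|^2)$ in the plane. We assume
$$\max\{1,e_\kappa\}<\mu<\min\{\kappa,\varepsilon^{-1/2}\}.\tag{3}$$
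The trial function $(1+|y|^2)^{-2/3}$ gives $e_\kappa\le\frac34\kappa+\frac4{21}$, which is less than $\kappa$ when $\kappa>1$. Hence such a $\mu$ exists exactly when
$$U_{12}>U_{22},\qquad U_{11}/U_{22}>\max\{1,e_\kappa\}^2 .$$
This covers every miscible mixture with $U_{12}>U_{22}$. It also covers every mixture, miscible or not, with $U_{11}>U_{22}$ and $1<\kappa\le68/63$. The $^{87}$Rb scattering lengths $(a_{11},a_{12},a_{22})=(5.67,5.50,5.34)$ nm of Ref. [7] are an example.

Fix $\lambda,\kappa,\mu$, a number $\bar\varepsilon<\mu^{-2}$ and an integer $Q$. Throughout, $h$ is small and $\ell=h^{2/3}$. The positive constants $c,C$ do not depend on $h$ or on $\varepsilon\in(0,\bar\varepsilon]$.

**Theorem 1.** *There is $h_0>0$ such that, for $h<h_0$ and $\varepsilon\le\bar\varepsilon$, the functional $\mathcal F$ attains its minimum on the class $\mathcal C_Q$ of winding number $Q$ defined below. The set $\mathcal M_Q$ of minimizers is compact. Its elements are stationary states and local minimizers of $\mathcal F$ in $\Sigma_0$.*

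We first collect three standard facts about a solution of $(-h^2\Delta+W+|u|^2)u=0$. If $u>0$ and $G$ is the corresponding functional, the Lassoued-Mironescu identity [12] reads
$$G(uy)-G(u)=\int h^2u^2|\nabla y|^2+\tfrac12u^4(1-|y|^2)^2 .\tag{4}$$
The other two concern a ball of radius $\delta$.

(i) Let $u>0$ on the closed ball and $\bar W\ge W$. Suppose that $-h^2\Delta+\bar W$ has lowest Dirichlet eigenvalue $-\nu<0$, with eigenfunction $\varphi$ and $\max\varphi=1$. Then $u\ge\sqrt\nu\,\varphi$, because $u^2\ge\nu$ at the point where a multiple of $\varphi$ touches $u$ from below. In particular, $u^2\ge-\sup W-\pi^2h^2/\delta^2$ at the center.

(ii) For complex $u$, one has $|u|^2\le\sup(-W)_++Ch^2/\delta^2$ at the center. Indeed, $q=|u|^2-\sup(-W)_+$ obeys $h^2\Delta q\ge2q^2$ where it is positive. It therefore lies below the Keller-Osserman barrier $Ch^2\delta^2/(\delta^2-|\mathbf r-\mathbf r_0|^2)^2$.

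*The vortex line.* Let $\Phi_0=f(\rho,z)e^{i\phi}$, with $f>0$ for $\rho>0$, minimize $G_2$ subject to $\partial_\phi\Phi=i\Phi$. By (4) it is unique up to a phase. Facts (i) and (ii) give
$$\begin{aligned}&f^2\le(1-V)_++C\ell&&\text{everywhere},\\ &f^2\ge1-V-C\ell&&\text{for }\rho\ge2\ell,\\ &f^2\ge1-V-44R^{-2}-CRh&&\text{for }\rho\ge Rh.\end{aligned}\tag{5}$$
The function $g=f/\rho$ is a smooth positive solution of $h^2\Delta g=(V-1+f^2)g$ in $\mathbb R^4\times\mathbb R$. Harnack's inequality at scale $h$ yields $|\nabla g|\le Cg/h$ on bounded sets.

In the core we use the following bound. For $0<n\le1$, put $s=\sqrt n\rho/h$ and $z_n=\sqrt{1-n}/\lambda$. Then
$$f\le\bar f:=\frac{t\sqrt n\,s}{\sqrt{1+s^2}}\qquad\text{for }|z|\ge z_n.\tag{6}$$
Here $t=1$ if $n=1$, and $t=1+n^{-1}e^{-\sqrt{n/2}\,(|z|-z_n)/h}$ otherwise. To prove (6), compute
$$\frac{(-h^2\Delta+h^2\rho^{-2}-n+\bar f^2)\bar f}{n\bar f}=\frac3{(1+s^2)^2}+\frac{(t^2-1)s^2}{1+s^2}-\frac{t-1}{2t}\ge0 .$$
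Thus $f/\bar f$, viewed in $\mathbb R^4\times\mathbb R$, has no interior maximum above 1. It also tends to zero at infinity. This settles $n=1$, and that case supplies the inequality on the boundary $|z|=z_n$ for $n<1$.

*The filled core.* Let $\eta>0$ minimize $G_1(\cdot\,;\Phi_0)$, whose potential is $U=V-\mu+\kappa f^2$. Put
$$U_0=V-\mu+\kappa(1-V)_+,\qquad V_*=\frac{\kappa-\mu}{\kappa-1},\qquad V_1=\frac{1+V_*}2<1 .$$
Then $U_0<0$ exactly in the shell $V_*<V<\mu$. Let $\mathcal N$ be a fixed thin layer around $\{V=V_1\}$, with closure inside this shell. Let $\Gamma$ be the loop that runs up the axis inside $\{V\le V_1\}$ and returns along a meridian of $\{V=V_1\}$. We claim that
$$\eta^2\ge-U_0-C\ell,\qquad \eta\ge c\ \text{ on }\mathcal N\text{ and on all balls }B_h(\mathbf r),\ \mathbf r\in\Gamma.\tag{7}$$

The first bound follows from (i) and (5), and it implies the bound on $\mathcal N$. For a point $\mathbf r\in\Gamma$ on the axis, take $n=\min\{1,1-V(\mathbf r)+\delta\}$ with $\delta$ small and fixed. By (6),
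$$U\le V(\mathbf r)-\mu+\kappa ns^2/(1+s^2)+o(1)\quad\text{on }B_{Rh}(\mathbf r).$$
For large fixed $R$, the corresponding Dirichlet eigenvalue is close to
$$V(\mathbf r)-\mu+ne_\kappa\le\max\{1,e_\kappa\}+\delta e_\kappa-\mu<0,$$
uniformly in $\mathbf r$. Fact (i) completes the proof of (7).

*The barrier against unwinding.* Let $\mathcal F_0=\min_{\Sigma_0}\mathcal F$. For any $(\psi,\Phi)\in\Sigma_0$, set $v=\psi/\max\{|\psi|,\eta\}$. Then
$$\mathcal F(\psi,\Phi)-\mathcal F_0\ge\varepsilon\int h^2\eta^2|\nabla v|^2+\tfrac12\eta^4(1-|v|^2)^2 .\tag{8}$$
To see this, put $\Phi'=\min\{|\Phi|,f\}e^{i\phi}$ and $M=\max\{|\psi|,\eta\}$. By (4), replacing $\Phi$ by $\Phi'$ does not increase $\mathcal F$. Also $\mathcal F_0\le\mathcal F(M,\Phi')$. The left side of (8) is therefore at least
$$\varepsilon[G_1(\psi;\Phi')-G_1(M;\Phi')]\ge\varepsilon[G_1(\psi;\Phi_0)-G_1(M;\Phi_0)].$$
Applying (4) with $u=\eta$ to both terms gives (8).

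Suppose now that $\mathcal F\le\mathcal F_0+\varepsilon h^{7/2}$. For $\mathbf r\in\Gamma$, let $\bar v(\mathbf r)$ be the mean of $v$ over $B_h(\mathbf r)$. Equations (7) and (8) and Poincaré's inequality give
$$h^{-3}\int_{B_h(\mathbf r)}|v-\bar v(\mathbf r)|^2+(1-|v|)^2\le Ch^{1/2}.\tag{9}$$
Thus $|\bar v|\ge\frac12$, and $\bar v$ has a winding number $\deg\psi$ along $\Gamma$, as in the degree theory of Ref. [13]. This integer is continuous under $L^2$ convergence. Consequently the class
$$\mathcal C_Q=\{\Psi\in\Sigma_0:\ \mathcal F\le\mathcal F_0+\varepsilon h^{7/2},\ \deg\psi=Q\}$$
is weakly compact.

*The cost of winding.* We next show that near the trap center the first component is confined to the core.

**Lemma 1.** *There are a fixed cylinder $Z=\{\rho\le d,\ |z|\le d\}\subset\{V<V_*\}$ and a constant $R$ with the following property. Every critical point in $\Sigma_0$ with $\mathcal F\le\mathcal F_0+h^{7/2}$ obeys $|\psi|\le Ce^{-c\rho/h}$ in $Z$, and $|\Phi|\ge c$ in $Z\cap\{\rho\ge Rh\}$.*

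*Proof.* Put $u=|\psi|$ and $p=|\Phi|$. Passing to $(u,pe^{i\phi})$ does not increase $\mathcal F$. By (4), $\mathcal F(u,pe^{i\phi})-G_2(\Phi_0)$ is the integral of
$$h^2f^2|\nabla(p/f)|^2+\varepsilon h^2|\nabla u|^2+\tfrac12(p^2-f^2)^2+\varepsilon(V-\mu+\kappa p^2)u^2+\tfrac\varepsilon2u^4 .$$
Choose $\kappa'$ with $\mu<\kappa'<\min\{\kappa,\bar\varepsilon^{-1/2}\}$. The last three terms add up to at least
$$\tfrac12(1-\varepsilon\kappa'^2)(p^2-f^2)^2+\varepsilon(V-\mu+\kappa'f^2)u^2 .$$
For small $d$ and large $R$, Eq. (5) gives $f\ge c$ and $V-\mu+\kappa'f^2\ge c$ in $4Z\cap\{\rho\ge Rh/2\}$. There the integrand is bounded above and below by multiples of
$$P=h^2|\nabla(p/f)|^2+(p/f-1)^2+\varepsilon(h^2|\nabla u|^2+u^2),$$
and $P\le C$.

Take a circle about the axis in $2Z$, of radius $\rho_0\ge Rh$. Let $I(\delta)$ be the integral of $P$ over its $\delta$-neighborhood. For $\delta+h\le\rho_0/2$, multiply $(u,\,p/f-1)$ by a cutoff that rises from 0 at distance $\delta$ to 1 at distance $\delta+h$. The new pair has $\mathcal F\ge\mathcal F_0$, so
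$$I(\delta+h)\le C[I(\delta+h)-I(\delta)]+Ch^{7/2}.$$
Iteration gives $I(h)\le C\rho_0^3e^{-c\rho_0/h}+Ch^{7/2}$.

The $h$-neighborhood has volume $2\pi^2\rho_0h^2$, and $|\nabla(p/f)|\le C/h$. After enlarging $R$, the ratio $p/f$ is thus as close to 1 on the circle as we wish. Hence $p\ge c$ and $V-\mu+\kappa p^2\ge c$ in $2Z\cap\{\rho\ge Rh\}$. In this region $h^2\Delta u\ge cu$, and comparison on balls of radius $\rho/2$ gives the decay. ∎

*Proof of Theorem 1.* Let $(u,\Phi)$, with $u\ge0$, attain $\mathcal F_0$. By (8), $u\ge\eta$. Define
$$v_0=1+\chi(\rho)\big(e^{2\pi iQ\tau(z)}-1\big),$$
where $\tau$ rises smoothly from 0 to 1 on $[-d,d]$ and $\chi$ falls smoothly from 1 to 0 on $[d/2,d]$. Then $v_0=1$ outside $Z$, and $|v_0|=1$ for $\rho\le d/2$. Lemma 1 gives $\int_Zu^2\le Ch^2$, and $u$ is exponentially small where $|v_0|\ne1$. By (4),
$$\mathcal F(uv_0,\Phi)\le\mathcal F_0+C\varepsilon h^4,\qquad \deg(uv_0)=Q.\tag{10}$$
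So $\mathcal C_Q$ is nonempty and the minimum is attained.

Minimizing sequences have strongly convergent subsequences, because $\mathcal F$ is a squared Hilbert norm plus weakly continuous terms. In particular, $\mathcal M_Q$ is compact. By (10), the energy constraint is inactive on $\mathcal M_Q$. Hence $\mathcal C_Q$ contains a neighborhood of $\mathcal M_Q$ in $\Sigma_0$. ∎

## III. Topological structure

**Theorem 2.** *For small $h$, every state in $\mathcal M_Q$ has positive total density throughout $\mathbb R^3$. Its pseudo-spin tends to $(0,0,1)$ at infinity and has Hopf charge $Q_H=Q$.*

*Proof.* On $\mathcal N$ and on the balls in (7) we have $|\nabla v|\le C/h$. Together with (9), this gives $v-\bar v=o(1)$ uniformly on $\Gamma$. Thus $\psi$ has no zero on $\Gamma$ and winds $Q$ times along it.

By (8), (10) and Sobolev's inequality, $\|v-v_*\|_{L^6(\mathcal N)}\le Ch$ for some constant $v_*$. The gradient bound then gives $h^3\sup_{\mathcal N}|v-v_*|^9\le Ch^6$. After a constant phase rotation, therefore, $\operatorname{Re}\psi>0$ on $\mathcal N$.

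Replacing $\operatorname{Re}\psi$ by its absolute value in $\{V>V_1\}$ changes neither $\mathcal F$ nor $\deg\psi$. The new pair is again a minimizer, hence a solution. The strong maximum principle shows that
$$\operatorname{Re}\psi>0\quad\text{for }V\ge V_1.\tag{11}$$
Similarly, $(\psi,|\Phi|e^{i\phi})$ is a minimizer, and $\Phi\not\equiv0$ by Lemma 1. Hence $|\Phi|>0$ off the axis, and $\Phi=|\Phi|e^{i\phi}$ up to a constant phase. Since $\psi\neq0$ on the whole axis, the total density never vanishes.

To treat infinity, define $\varrho>0$ by $\rho^2/\varrho^2+z^2/\varrho^{2\lambda}=1$, and put $Y_k=\varrho^ke^{-(\rho^2+\lambda z^2)/2h}$. Since $(\rho\partial_\rho+\lambda z\partial_z)\varrho=\varrho$,
$$(-h^2\Delta+V)Y_k=[h(2+\lambda+2k)+o(1)]Y_k\qquad(r\to\infty).$$
Choose exponents with $1<h(2+\lambda+2k_2)<h(2+\lambda+2k_1)<\mu$. Comparison outside a large ball shows that $|\Phi|/Y_{k_2}$ and $Y_{k_1}/\operatorname{Re}\psi$ are bounded. Thus $|\Phi|/\operatorname{Re}\psi\to0$, and $\mathbf S\to(0,0,1)$.

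By (11), we may now cut off $\Phi$ and $\operatorname{Im}\psi$ at large distances without changing the homotopy class of $\mathbf S$. The spinor becomes
$$\xi=\big(\zeta,\ \sqrt{1-|\zeta|^2}\,e^{i\phi}\big),$$
where $\zeta(\rho,z)=1$ outside a compact set and $|\zeta|=1$ on the axis. As $\mathbf S$ is the Hopf map composed with $\xi$, the charge $Q_H$ is the degree of $\xi:S^3\to S^3$. The volume form of the target is $d\operatorname{Re}\zeta\wedge d\operatorname{Im}\zeta\wedge d\phi$, with total volume $2\pi^2$. Hence
$$Q_H=\frac1\pi\int_{\rho>0}d\operatorname{Re}\zeta\wedge d\operatorname{Im}\zeta ,$$
where the sign convention is fixed by orienting the half plane compatibly with $\Gamma$. By Stokes' theorem, this is the winding number of $\psi$ along the axis. By (11), it equals the winding number along $\Gamma$, which is $Q$. ∎

## IV. Stability of the knots

Earlier evidence on stability is numerical. Savage and Ruostekoski [7] found that a trapped skyrmion can be stable within the axisymmetric class and yet lose energy by drifting off the axis. In their simulations, slow rotation or a laser potential prevents the drift. Higher charges were computed in Ref. [8]. The related scalar hopfions have been computed in harmonic traps [14] and, up to charge 7, in toroidal traps with Lee-Huang-Yang corrections [15].

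We control the drift through the conservation of angular momentum. We use the standard fact that Eq. (2) has global solutions, continuous in $\Sigma$, which conserve the energy, $N_1$, $N_2$ and $L_z$. The scalar proof [16] applies to the system, and the flow preserves $\Sigma_0$. Following Ref. [17], we call $\mathcal M_Q$ *stable* if every solution that starts sufficiently close to it stays within any prescribed $\Sigma$-distance of it for all time.

**Theorem 3.** *Let $h$ be sufficiently small.*

*(a) For every $\lambda>0$ and $\varepsilon\le\bar\varepsilon$, the knots are local minima of the energy in $\Sigma_0$ at fixed $N_1,N_2$. The set $\mathcal M_Q$ is stable under perturbations in $\Sigma_0$.*

*(b) If $\lambda\ge1$, there is $\varepsilon_0(h)>0$ such that for $\varepsilon<\varepsilon_0(h)$ the set $\mathcal M_Q$ is stable under all perturbations in $\Sigma$. The knots are then local minima of the energy in $\Sigma$ at fixed $N_1,N_2,L_z$. They are also local minima at fixed $N_1,N_2$ in the frame rotating with angular velocity $\Omega\omega$, where $\Omega=h\ln^2h$.*

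Part (a) follows from Sec. II. Minimizing sequences are precompact, so the infimum of $\mathcal F$ at a given small distance from $\mathcal M_Q$ exceeds its value on $\mathcal M_Q$. Since $\mathcal F$ is conserved, a solution that starts close enough cannot reach that distance.

For part (b), put $\gamma=h\Omega=h^2\ln^2h$ and $J(w)=\int\operatorname{Im}(\bar w\,\partial_\phi w)$. The functional
$$\mathcal F_\Omega=\mathcal F-2\gamma\big[\varepsilon J(\psi)+J(\Phi)-\|\Phi\|^2\big]$$
is conserved and equals $\mathcal F$ on $\Sigma_0$. We show that its second variation is positive on $\Sigma_0^\perp$, treating one component at a time. We write $\psi\cdot w=\operatorname{Re}(\bar\psi w)$.

*The line component.* Stabilization of a vortex by slow rotation is known from Thomas-Fermi asymptotics [18]. For the rigorous bound that we need, we use positive supersolutions generated by symmetries, as has been done for the planar Ginzburg-Landau vortex [19]. To handle the ends of the line, we add a special conformal transformation to the usual translation.

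**Lemma 2.** *Let $\lambda\ge1$. If $w\ne0$ and $e^{-i\phi}w$ has zero azimuthal mean, then*
$$\mathcal Q_2(w):=\int h^2|\nabla w|^2+(V-1+f^2)|w|^2+2(\Phi_0\cdot w)^2-2\gamma\big[J(w)-\|w\|^2\big]>0 .$$

*Proof.* On axisymmetric functions define
$$L=-h^2\Delta+2h^2\rho^{-2}+V-1+f^2,\qquad A=L+2f^2.$$
Since $L-h^2\rho^{-2}$ annihilates the positive function $f$, we have $L\ge h^2\rho^{-2}$.

*Step 1: two identities.* Let $X=\alpha+\beta r^2$ and $T=X\partial_x-2\beta x\,\mathbf r\cdot\nabla-\beta x$. Then $\Delta T=(T-4\beta x)\Delta$. Applying $T$ to the equation for $\Phi_0$ gives
$$(-h^2\Delta+V-1+f^2)T\Phi_0+2(\Phi_0\cdot T\Phi_0)\Phi_0=x[\beta(8V-4+2f^2)-2X]\Phi_0 .$$
Here $T\Phi_0=e^{i\phi}[F_0\cos\phi-i(Xf/\rho)\sin\phi]$, with $F_0=Xf_\rho-\beta\rho(2\mathbf r\cdot\nabla f+f)$. Separating the two parts,
$$AF_0=\frac{2h^2Xf}{\rho^3}+\rho f[\beta(8V-4+2f^2)-2X],\qquad L\frac{Xf}\rho=\frac{2h^2F_0}{\rho^2}.\tag{12}$$

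The case $(\alpha,\beta)=(1,0)$ yields $(A+2h^2\rho^{-2})(f/\rho-f_\rho)=2f^3/\rho+2\rho f>0$. Also $(A-h^2\rho^{-2})(-f_z)=2\lambda^2zf$, and $f$ is even in $z$. Testing these equations with negative parts, the second in $z>0$, gives
$$\rho f_\rho\le f,\qquad zf_z\le0.\tag{13}$$

*Step 2: a supersolution for $A$.* From now on $X=\frac14+r^2$ and $F=F_0+48\rho f$. By (13), $F\ge Xf_\rho$. Using $A(\rho f)=2\rho f^3-2h^2f_\rho$ and $r^2\le V$, we find
$$AF/f\ge2h^2X\rho^{-3}+\rho\big(6V-\tfrac92+98f^2\big)-96h^2/\rho .$$
By (5), $f^2\ge\frac1{16}$ when $V\le\frac78$ and $\rho\ge30h$. The bracket is therefore at least $\frac34$ whenever $\rho\ge30h$. It follows that
$$AF/f\ge2h^2X\rho^{-3}+\tfrac12\rho-Ch^2\rho^{-1}\mathbf 1_{\rho\le30h}>0.\tag{14}$$
Since $F>0$ on the axis, testing with the negative part gives $F\ge0$. The strong maximum principle then gives $F>0$.

*Step 3: a supersolution for $L$.* We work in $\mathcal B=\{V<4\}$. The bound $|\nabla g|\le Cg/h$ and (13) give $F\le C(\rho^{-1}+\rho/h)f$ there. They also give a constant $\sigma>0$ with $F\ge f/(8\rho)$ for $\rho\le\sigma h$.

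Put $r_0=1/400$ and $B=(X/\rho+j)f$, where
$$j(0)=0,\qquad j'(\rho)=r_0^{-2}\ln_+\frac{r_0}{\max\{\rho,\sigma h\}} .$$
The function $j$ is bounded and concave, $4\rho^2j'\le1$, and $h^2j'(0)=o(\gamma)$. The quantity $K=j/\rho^2-j'/\rho-j''$ is nonnegative, and $K\ge97/\rho$ for $\sigma h<\rho<2$. For $\rho<r_0$ the latter bound comes from $-j''$, and for $\rho>r_0$ it comes from $j\ge200$.

By (12) and $f_\rho\le4F$,
$$LB=2h^2\rho^{-2}F_0+h^2Kf-2h^2j'f_\rho\ge2h^2(\rho^{-2}-4j')F+h^2(K-96/\rho)f .$$
Set $k=h^2\rho^{-2}-\gamma$. We claim that, in $\mathcal B$,
$$LB\ge2k_+F+h^2f/\rho,\qquad AF\ge2k_+B+\tfrac14(\rho+\gamma/\rho)f.\tag{15}$$

For the first inequality, note that $h^2(\rho^{-2}-4j')\ge\max\{0,k+\gamma/2\}$. This suffices for $\rho>\sigma h$. For $\rho\le\sigma h$ it leaves a spare term $\gamma F\ge97h^2f/\rho$.

For the second inequality, combine (14) with
$$2kB/f\le2h^2X\rho^{-3}-\gamma/(2\rho)+2h^2j'(0)/\rho\qquad(k>0).$$
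Where $k\le0$ we have $\rho\ge1/|\ln h|$, and (14) alone suffices.

Dividing (15) by $B\le Cf/\rho$ and by $F$, we obtain
$$\frac{LB}B\ge2k_+\frac FB+ch^2,\qquad \frac{AF}F\ge2k_+\frac BF+c\gamma+ch\mathbf 1_{k\le0}.\tag{16}$$

*Step 4: perturbations supported in $\mathcal B$.* Write $w=e^{i\phi}(a+ib)$ with $a,b$ real, and let $a_l,b_l$ be their azimuthal Fourier coefficients. The only term that couples $a$ and $b$ is $4\int k\,a\,\partial_\phi b$. Hence
$$\mathcal Q_2\ge\sum_{l\ne0}\Big[\langle a_l,Aa_l\rangle+\langle b_l,Lb_l\rangle+\int\frac{(l^2-1)h^2}{\rho^2}(|a_l|^2+|b_l|^2)-4|lk||a_l||b_l|\Big].$$
Integration by parts gives $\langle a_l,Aa_l\rangle\ge\int|a_l|^2AF/F$, and likewise for $L$ and $B$. It is enough to check this for functions vanishing near the axis, since these are dense. Now insert (16).

Where $k>0$, the terms $2kB/F$ and $2kF/B$ absorb $4k|a_l||b_l|$. The centrifugal term absorbs the remaining $4(|l|-1)k|a_l||b_l|$.

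Where $k\le0$, we have $4|lk||a_l||b_l|\le ch|a_l|^2+Cl^2\gamma^2h^{-1}|b_l|^2$. The available coefficient of $|b_l|^2$ is at least $ch^2l^2$, and $\gamma^2/h=o(h^2)$.

Thus $\mathcal Q_2(w)\ge ch^2\|w\|^2$ for $w$ supported in $\mathcal B$.

*Step 5: general perturbations.* Since $2\gamma|J(w)|\le h^2\|\nabla w\|^2+\Omega^2\|\rho w\|^2$, we have $\mathcal Q_2(w)\ge\frac12\|w\|^2$ for $w$ supported in $\{V\ge2\}$.

Suppose that the lowest eigenvalue of $\mathcal Q_2$ in the class of the lemma is nonpositive, with normalized eigenfunction $w$. Then $\mathcal Q_2(\chi w)\le h^2\|w\nabla\chi\|^2$ for every real axisymmetric cutoff $\chi$. A cutoff rising between $V=2$ and $V=3$ gives $\int_{V\ge3}|w|^2\le Ch^2$. A cutoff falling between $V=3$ and $V=4$ then gives $ch^2(1-Ch^2)\le Ch^4$, which is impossible for small $h$. ∎

*The outer component.* We must also check that the rotation does not excite the surface of the first component. Define
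$$H(w)=\int h^2|\nabla w|^2+(U+|\psi|^2)|w|^2+2(\psi\cdot w)^2 .$$

**Lemma 3.** *Let $\psi$ be axisymmetric, with $G_1(\psi;\Phi_0)\le G_1(\eta;\Phi_0)+Ch^4$, and suppose that $H\ge0$ on axisymmetric functions. Then $\mathcal Q_1(w):=H(w)-2\gamma J(w)>0$ for every $w\ne0$ with zero azimuthal mean.*

*Proof.* Let $\mathcal S=\{V_*-C_1\ell\le V\le\mu+C_1\ell\}$ with $C_1$ large. For $\rho\ge2\ell$, Eqs. (5) and (7) give
$$U\ge c\ell\rho^2\ \text{ outside }\mathcal S,\qquad U+\eta^2\ge-C\ell\ \text{ in }\mathcal S.\tag{17}$$

Moreover, $\eta^2\ge c\ell$ throughout $\mathcal S$. By (7), this needs proof only within a distance $C\ell$ of $\partial\mathcal S$. On a ball of radius $O(\ell)$ about such a point, $\min\{\eta,\sqrt\ell\}$ is a supersolution of $-h^2\Delta+C\ell$. By (7), the ball can be chosen to contain a ball of radius $\ell$ on which $\eta^2\ge\ell$. Since $h^2=\ell^3$, the weak Harnack inequality [20] at scale $\ell$ gives the claim.

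Put $y=\psi/\eta$, and let $y_*$ be its mean over $\mathcal S$. By (4),
$$\big\||\psi|^2-\eta^2\big\|_2\le Ch^2,\qquad \int_{\mathcal S}|\nabla y|^2\le C\ell^2.$$
Hence $\|y-y_*\|_{L^4(\mathcal S)}\le C\ell$ and $|y_*|=1+o(1)$. Rotate the phase so that $y_*>0$, and write $w=a+ib$. On $\mathcal S$,
$$(\psi\cdot w)^2\ge c\ell\big(\tfrac12y_*^2a^2-|y-y_*|^2|w|^2\big).$$
With $L_\eta=-h^2\Delta+U+\eta^2\ge0$, we obtain
$$H(w)\ge\langle w,L_\eta w\rangle+c\ell\int_{\mathcal S}a^2-Ch^2\|w\|_4^2.\tag{18}$$

For axisymmetric $w$, the quantities $\int\sup_z\rho^{1/2}|w|^2\,d\rho$ and $\int\sup_\rho\rho^{1/2}|w|^2\,dz$ are both at most $2\iint\rho^{1/2}|w||\nabla w|\,d\rho\,dz$. Multiplying them gives $\|w\|_4^2\le C\|\rho^{-1/2}w\|\,\|\nabla w\|$. We also have $L_\eta\ge-h^2\Delta+\rho^2-\mu$ and $\mu+\rho^{-1}\le\rho^2+C\rho^{-2}$. Therefore
$$h^2\|w\|_4^2\le Ch\big(\langle w,L_\eta w\rangle+\|w/\rho\|^2\big).$$

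Next, for a small fixed $t\in(0,\frac12)$,
$$t(U+\eta^2)+c\ell\,\mathbf 1_{\mathcal S}+h\rho^{-2}\ge c'\ell\rho^2.$$
This follows from (17) when $\rho\ge\sqrt h$, and from $U\ge-\mu$ otherwise. Inserting the last two estimates in (18) gives
$$H(w)\ge c'\ell\|\rho a\|^2-Ch\|w/\rho\|^2 .$$
Since $H\ge0$, we may multiply the right side by $8\Omega^2/(c'\ell)<1$. As $h\Omega^2/\ell=o(h^2)$, every axisymmetric $w$ satisfies
$$H(w)\ge8\Omega^2\|\rho a\|^2-\tfrac14h^2\|w/\rho\|^2.\tag{19}$$

Finally, let $w$ have zero azimuthal mean. Apply (19) at each fixed $\phi$ and average. The remaining terms of $\mathcal Q_1$ are
$$h^2\|\partial_\phi w/\rho\|^2-4\gamma\int a\,\partial_\phi b\ \ge\ \tfrac12h^2\|w/\rho\|^2-8\Omega^2\|\rho a\|^2,$$
by the inequalities of Young and Wirtinger. Hence $\mathcal Q_1(w)\ge\frac14h^2\|w/\rho\|^2$. ∎

*Proof of Theorem 3(b).* Fix a small $h$. Each $\mathcal Q_i$ is a compact perturbation of a coercive form, so Lemmas 2 and 3 make these forms coercive on the stated subspaces.

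Take any sequence $\varepsilon\to0$ and any $(\psi_\varepsilon,\Phi_\varepsilon)\in\mathcal M_Q$. By (10) and $\mathcal F_0\le\mathcal F(\eta,\Phi_0)$,
$$[G_2(\Phi_\varepsilon)-G_2(\Phi_0)]+\varepsilon G_1(\psi_\varepsilon;\Phi_\varepsilon)\le\varepsilon[G_1(\eta;\Phi_0)+Ch^4].$$
The first bracket is nonnegative, and $G_1$ is coercive in $\psi$ uniformly in $\Phi$. After passing to a subsequence and adjusting a phase, $(\psi_\varepsilon,\Phi_\varepsilon)$ therefore converges to some $(\psi,\Phi_0)$, weakly in $\Sigma$ and strongly in $L^4$. The limit satisfies the energy hypothesis of Lemma 3. It also satisfies $H\ge0$ on axisymmetric functions, because the $\psi_\varepsilon$ are local minimizers in that class.

Consider the quadratic term of $\mathcal F_\Omega$ at $(\psi_\varepsilon,\Phi_\varepsilon)$ in the direction $(w_1/\sqrt\varepsilon,w_2)$. Its mixed part is
$$4\kappa\sqrt\varepsilon\int(\psi_\varepsilon\cdot w_1)(\Phi_\varepsilon\cdot w_2),$$
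and the whole form converges in norm to $\mathcal Q_1(w_1)+\mathcal Q_2(w_2)$. Since the sequence was arbitrary, there is $\varepsilon_0(h)>0$ such that, for $\varepsilon<\varepsilon_0(h)$, the second variation is coercive on $\Sigma_0^\perp$ at every point of $\mathcal M_Q$.

Fix such an $\varepsilon$, and decompose a state near $\mathcal M_Q$ as $\Psi=\Psi^0+\Psi^\perp$ with $\Psi^0\in\Sigma_0$. By symmetry, the first variation of $\mathcal F_\Omega$ at $\Psi^0$ vanishes on $\Sigma_0^\perp$. Taylor's formula and the compactness of $\mathcal M_Q$ give
$$\mathcal F_\Omega(\Psi)\ge\mathcal F(\Psi^0)+c_{h,\varepsilon}\|\Psi^\perp\|_\Sigma^2,\qquad \Psi^0\in\mathcal C_Q ,$$
with $c_{h,\varepsilon}>0$. Thus $\mathcal M_Q$ minimizes $\mathcal F_\Omega$ in a full neighborhood, and every minimizing sequence in that neighborhood approaches $\mathcal M_Q$. The argument for part (a), applied to the conserved functional $\mathcal F_\Omega$, proves stability. Both energetic statements follow from the form of $\mathcal F_\Omega$. ∎

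The energy norm does not control pointwise values, so persistence of the charge has to be stated at finite resolution. Convolve a solution that stays sufficiently close to $\mathcal M_Q$ with a fixed, sufficiently narrow smoothing kernel. On $\{V\le V_1\}$ the result remains uniformly close to an element of $\mathcal M_Q$. Its texture is therefore defined there, avoids the south pole on the boundary, and carries charge $Q$ for all time.

## V. Summary

The interacting two-component Gross-Pitaevskii equations have stationary knots of every Hopf charge in every axisymmetric harmonic trap, for all couplings allowed by (3) and suitably large particle numbers. These knots are local energy minima at fixed $N_1,N_2$ in the axisymmetric class. In spherical and oblate traps, which include both traps of Ref. [4], they are nonlinearly stable without any symmetry assumption once $U_{11}/U_{22}$ is large enough. That regime is miscible, so immiscibility is not necessary for a stable knot.

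Three limitations remain. The thresholds $h_0$ and $\varepsilon_0(h)$ are not explicit. Stability is proved for the set $\mathcal M_Q$, and we have not shown that its elements differ only by constant phases. For immiscible couplings and for those of $^{87}$Rb, stability against non-axisymmetric perturbations is not proved here.

## References

[1] L. Faddeev and A. J. Niemi, Nature **387**, 58 (1997).

[2] G. Bacho and C. Melcher, arXiv:2610.13883.

[3] Y. Kawaguchi, M. Nitta and M. Ueda, Phys. Rev. Lett. **100**, 180403 (2008); D. S. Hall *et al.*, Nat. Phys. **12**, 478 (2016).

[4] Y.-K. Liu, S. Feng and S.-J. Yang, arXiv:1406.7056.

[5] J. Ruostekoski and J. R. Anglin, Phys. Rev. Lett. **86**, 3934 (2001).

[6] R. A. Battye, N. R. Cooper and P. M. Sutcliffe, Phys. Rev. Lett. **88**, 080401 (2002).

[7] C. M. Savage and J. Ruostekoski, arXiv:cond-mat/0306112.

[8] J. Ruostekoski, arXiv:cond-mat/0408376.

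[9] S. Wüster, T. E. Argue and C. M. Savage, arXiv:cond-mat/0506423.

[10] N. Masalaeva, W. Kirkby, F. Ferlaino and R. N. Bisset, arXiv:2602.01889.

[11] S. Jimbo and Y. Morita, SIAM J. Math. Anal. **27**, 1360 (1996); J. Rubinstein and P. Sternberg, Commun. Math. Phys. **179**, 257 (1996).

[12] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[13] H. Brezis and L. Nirenberg, Selecta Math. **1**, 197 (1995).

[14] Y. M. Bidasyuk *et al.*, arXiv:1508.01697; R. N. Bisset *et al.*, Phys. Rev. A **92**, 063611 (2015).

[15] Z. Zhao *et al.*, arXiv:2507.10910.

[16] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Sec. 9.2.

[17] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[18] A. A. Svidzinsky and A. L. Fetter, arXiv:cond-mat/9811348.

[19] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.

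[20] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Theorem 8.18.
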